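\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\sta}{\mathrm{sta}}
\newcommand{\cvx}{\mathrm{cvx}}

\title{Tight Guarantees for Static Pricing in Vehicle Sharing Networks\\ with Flexible Pickup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a network of $N$ locations and $C$ vehicles in which each customer will take a vehicle from any of several locations, so that the platform decides both the price and the dispatch. When each customer has a single pickup location, Elmachtoub and Shi (2026) proved that static pricing earns a tight fraction $\gamma_{C,N}\ge C/(2C-1)$ of the optimal long-run revenue.

We prove the same tight guarantee for arbitrary overlapping pickup sets, against the best joint dynamic pricing and dispatch policy, provided that demand curves and mean travel times do not vary within pickup range. If they vary by a factor of at most $1/\eta$, we lose at most a factor $\eta$. The earlier theorem is a special case of $\eta=1$. Our prices come from one convex program, and dispatch is round robin. For single pickup locations, we also treat arbitrary finite horizons with a freely chosen initial placement. There, static pricing always earns $(3-\sqrt5)/2>38\%$ of the optimum, and no guarantee above $4/9$ is possible.
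\end{abstract}

\section{Introduction}
A rider who opens a scooter, bike, or car sharing app rarely needs a vehicle at one particular curb. Any vehicle within reach will do, and the areas within reach of different riders overlap. For each request, the platform must choose which vehicle to offer and at what price. Both choices change the supply available to later riders, so the optimal policy depends on the position of the whole fleet. It is natural to ask how much is lost by fixing prices in advance and dispatching by a simple rule.

The answer is known when each customer can use only one location. With $C$ vehicles, $N$ locations, and instantaneous trips, \citet{WJ} obtain a fraction $C/(C+N-1)$ of the optimum. \citet{BFL} and \citet{BS} allow travel times. \citet{ES} settle this model by finding the exact worst-case ratio $\gamma_{C,N}$, which always exceeds $1/2$. For customers who can use neighboring locations, \citet{BFL} prove a $C/(C+N-1)$ guarantee with instantaneous trips.

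The last bound vanishes when locations far outnumber vehicles. That is the regime in which a universal constant is most valuable, and also the one in which a customer is least likely to find a vehicle exactly where she stands. The theorem of \citet{ES} does not extend by a direct reduction. Overlapping pickup sets cannot be merged into larger locations, and directing customers to locations without looking at the state can lose a factor $\sqrt N$ (Section~\ref{sec:main}).

We show that the tight guarantee survives flexible pickup. Suppose that customers who share a pickup location have the same distribution of destinations and valuations, and that locations in a common pickup set have the same mean travel times. Then static prices with round-robin dispatch earn at least $\gamma_{C,N}$ times the optimum, whatever the pickup sets and arrival rates are (Theorem~\ref{thm:main}). If these quantities agree only up to a factor $\eta$, the guarantee is $\eta\gamma_{C,N}$. The condition compares neighbors only, so demand may change completely from one end of a city to the other. It holds automatically in the model of \citet{ES}, and we do not need their assumptions that the optimal policy is ergodic and induces a strongly connected network. We also give the tight constant for zero travel times (Theorem~\ref{thm:zero}). Finally, for single pickup locations, we show that the best guarantee valid for all finite horizons lies between $(3-\sqrt5)/2$ and $4/9$ (Theorem~\ref{thm:finite}). A universal constant therefore exists outside steady state, but it is smaller than $1/2$.

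\subsection{Related Literature}
The closest work is \citet{ES}, which builds on the single-location analyses of \citet{BES} and \citet{ES23}. We take three things from it: the idea of letting availability differ across locations, the constraint obtained from Little's law, and the tight examples. Dispatch in closed networks has mostly been studied for large fleets. \citet{BKQ} obtain optimal large-deviation rates, \citet{KQ} analyze a backpressure policy, and \citet{AAZ} solve a heavy-traffic model in which all origins share one distribution of destinations and travel times. For finite horizons, \citet{CLJ} give asymptotic guarantees.

Under our dispatch rule, the idle vehicles form an order-independent queue, whose product form is due to \citet{BKK}; see \citet{GR} for a survey. Such queues also arise from assignment to the longest idle server \citep{AW} and from balanced fairness \citep{BC}. Our main technical step is an inequality for their normalizing constants (Lemma~\ref{lem:key}). It yields a one-sided version of the mean value recursion of \citet{RL}. A recursion of that kind was applied to vehicle sharing by \citet{BS}.

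\section{Model and Preliminaries}\label{sec:model}
There are $C$ vehicles, locations $[N]=\{1,\dots,N\}$, and $K$ customer classes. Class-$k$ customers arrive in an independent Poisson process of rate $\Lambda_k>0$ and have a nonempty \emph{pickup set} $S_k\subseteq[N]$. Each has destination $j$ with probability $\beta_{kj}$ and a private valuation with distribution $F_{kj}$. The platform sees $(k,j)$ and may offer one idle vehicle located in $S_k$ at a price of its choice. The customer is lost if she receives no offer or declines it. A trip from pickup location $i$ to destination $j$ takes an independent time with an arbitrary distribution $H_{ij}$ of finite mean $\tau_{ij}\ge0$. The vehicle then waits at $j$.

We describe a price $p$ by its quantile $q=\beta_{kj}(1-F_{kj}(p))\in[0,\beta_{kj}]$ and write $r_{kj}(q)=qp$. While this price is on offer, sales occur at rate $\Lambda_kq$ and revenue accrues at rate $\Lambda_kr_{kj}(q)$. We assume only that each $r_{kj}$ is nonnegative, continuous, and concave, with $r_{kj}=0$ if $\beta_{kj}=0$. Welfare and throughput are therefore covered as well. The \emph{single-pickup model} of \citet{ES} is the case $K=N$ and $S_k=\{k\}$.

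For $\eta\in(0,1]$, call an instance \emph{$\eta$-homogeneous} if, for every destination $j$,
\begin{align}
&\eta\beta_{kj}\le\beta_{k'j}\ \text{ and }\ \eta\, r_{kj}(q)\le r_{k'j}(\eta q)\ \text{ for all }q\in[0,\beta_{kj}]
&&\text{whenever }S_k\cap S_{k'}\ne\emptyset,\label{eq:A}\\
&\eta\tau_{ij}\le\tau_{i'j}&&\text{whenever }i,i'\in S_k\text{ for some }k.\label{eq:B}
\end{align}
Condition \eqref{eq:A} holds if the demand curves $\beta_{kj}(1-F_{kj}(\cdot))$ of any two classes that share a location are within a factor $1/\eta$ of each other. Neither condition involves the rates $\Lambda_k$. Every single-pickup instance is $1$-homogeneous. So is a city divided into zones, each with its own destinations, valuations, and travel times, whose customers accept arbitrary subsets of the locations in their zone.

A \emph{dynamic policy} chooses vehicles and prices as any randomized function of the past. A \emph{static policy} fixes a price for each pickup location, class, and destination, and it dispatches by \emph{round robin}. That is, the idle vehicles are kept in one list, and a class-$k$ customer is offered the first vehicle of the list that is located in $S_k$. This vehicle moves to the end of the list, at once if she declines and after the trip if she accepts. In the single-pickup model the list plays no role, and we recover ordinary static pricing.

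All policies start from a \emph{placement}, meaning a list of $C$ idle vehicles. Let $\R^*$ and $\R^{\sta*}$ be the suprema, over placements and over dynamic or static policies respectively, of the $\limsup$ of expected revenue per unit time.

\subsection{Product Form under Round-Robin Dispatch}\label{sec:pf}
Suppose that each offer of a vehicle at $i$ is followed by an independent \emph{move} $(J,D)$ with law $Q_i$: the vehicle rejoins the list at location $J$ after time $D$. A declined offer is the move $(i,0)$. We require that $\E_{Q_i}D<\infty$ and that $Q_i$ not depend on the customer's class. Let $u\ge0$ be a nonzero solution of the traffic equations
\begin{equation}\label{eq:traffic}
u_j=\sum_i u_i\,Q_i(J=j),\qquad j\in[N],
\end{equation}
such that every location of $I=\{i:u_i>0\}$ lies in some pickup set. Put $\rho=\sum_iu_i\E_{Q_i}D$. For a list $c=(c_1,\dots,c_l)$ of locations, let $\mu(c)$ be the total arrival rate of the classes whose pickup sets contain some $c_s$. Define
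\begin{equation}\label{eq:G}
\phi(c)=\prod_{s=1}^l\frac{u_{c_s}}{\mu(c_1,\dots,c_s)},\qquad
\Phi_l=\sum_{c\in I^l}\phi(c),\qquad
G_n=\sum_{l=0}^n\Phi_l\frac{\rho^{\,n-l}}{(n-l)!},\qquad
z_n=\frac{G_{n-1}}{G_n},
\end{equation}
with $\Phi_0=1$ and $G_{-1}=0$. The next lemma states the product form of \citet{BKK} in the form we need. The appendix contains a proof.

\begin{lemma}\label{lem:pf}
(i) There is a random initial state, in which some vehicles may be in the middle of a move, such that the expected number of offers at $i$ during $[0,T]$ is $z_Cu_iT$ for all $i$ and $T$.

(ii) Given weights $w_i\ge0$, there is a placement from which the weighted sum of the long-run offer rates is at least $z_C\sum_iw_iu_i$. Every placement has this property if the matrix $(Q_i(J=j))_{i,j\in[N]}$ is irreducible and has a positive diagonal.
\end{lemma}

\section{The Performance of Static Pricing with Flexible Pickup}\label{sec:main}
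We obtain the prices from a convex program. Let $M=\min\{N,K\}$ and $\underline\tau_{kj}=\min_{i\in S_k}\tau_{ij}$. The variable $\alpha_i$ represents the availability of location $i$. For $i\in S_k$, the variable $u_{ik}$ is the rate of offers from $i$ to class $k$, and $v_{ikj}$ is the rate of the resulting trips to $j$. Let $\mathcal X$ be the set of nonnegative $(\alpha,u,v)$ satisfying
\begin{equation}\label{eq:X}
u_{ik}\le\Lambda_k\alpha_i,\qquad \sum_{i\in S_k}u_{ik}\le\Lambda_k,\qquad v_{ikj}\le\beta_{kj}u_{ik},\qquad\sum_i\alpha_i\le M.
\end{equation}
Write $u_i=\sum_ku_{ik}$, $v_{ij}=\sum_kv_{ikj}$, and $a=\sum_i\alpha_i$. Reading terms with $u_{ik}=0$ as zero, define
\begin{equation}\label{eq:P}
\begin{aligned}
\R^{\cvx}=\max_{(\alpha,u,v)\in\mathcal X}\quad&U:=\sum_{i,k,j}u_{ik}\,r_{kj}\Big(\frac{v_{ikj}}{u_{ik}}\Big)\\
\text{s.t.}\quad&\sum_jv_{ij}=\sum_jv_{ji},\quad i\in[N],\\
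&a+\sum_{i,k,j}v_{ikj}\,\underline\tau_{kj}\le C.
\end{aligned}
\end{equation}
The objective is a sum of perspectives, so it is concave and continuous on $\mathcal X$.

A dynamic policy may choose the vehicle after seeing the destination, whereas $u_{ik}$ has no index $j$. Its time averages therefore need not be feasible for \eqref{eq:P}, and we argue by duality.

\begin{lemma}\label{lem:ub}
On every instance, $\R^*\le\R^{\cvx}$.
\end{lemma}
\begin{proof}
For $h\in\mathbb R^N$ and $g\ge0$, let
\[
\mathcal L(h,g)=\max_{\mathcal X}\Big\{U+\sum_{i,k,j}v_{ikj}(h_j-h_i-g\underline\tau_{kj})+g(C-a)\Big\}.
\]
Since $\mathcal X$ is compact and convex, the minimax theorem gives $\R^{\cvx}=\inf_{h,g}\mathcal L(h,g)$. Fix $(h,g)$, abbreviate $\mathcal L=\mathcal L(h,g)$, and set
\[
\psi_{kj}(y)=\max_{0\le q\le\beta_{kj}}\{r_{kj}(q)+q(h_j-y-g\underline\tau_{kj})\}.
\]
Each $\psi_{kj}$ is nonnegative and nonincreasing.

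Take any dynamic policy, and add $h_j-h_i-g\underline\tau_{kj}$ to its revenue for every class-$k$ trip from $i$ to $j$. At time $t$, let $A$ be the set of occupied locations and $B_t\le C-|A|$ the number of traveling vehicles. For each class with $S_k\cap A\ne\emptyset$, let $i(k)$ minimize $h_i$ over $S_k\cap A$. This one location is the best choice for every destination. Hence the adjusted revenue accrues at rate at most
\[
W=\sum_{k:\,S_k\cap A\ne\emptyset}\Lambda_k\sum_j\psi_{kj}(h_{i(k)}).
\]
Now set $\alpha_{i(k)}=1$ and $u_{i(k)k}=\Lambda_k$ for these classes, let $v_{i(k)kj}/\Lambda_k$ attain $\psi_{kj}(h_{i(k)})$, and set all other variables to zero. This point has $a\le\min\{|A|,K\}$, so it lies in $\mathcal X$. Thus $\mathcal L\ge W+g(C-|A|)\ge W+gB_t$.

The terms $h_j-h_i$ telescope along the path of each vehicle, and $\underline\tau_{kj}\le\tau_{ij}$. The expected revenue during $[0,T]$ is therefore at most
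\[
T\mathcal L+2C\|h\|_\infty+g\,\E\Big[\text{total duration of the trips started in }[0,T]-\int_0^TB_t\,dt\Big].
\]
The last expectation is the travel time that falls after $T$. It is at most
\[
\Big(\sum_k\Lambda_k\Big)\int_0^T\max_{i,j}\E_{H_{ij}}(D-s)^+\,ds=o(T).
\]
Dividing by $T$ gives $\R^*\le\mathcal L$.
\end{proof}

From a feasible point of \eqref{eq:P} with $U>0$, we construct the static policy
\begin{equation}\label{eq:policy}
\tilde q_{ij}=\eta\,v_{ij}/u_i\qquad(\tilde q_{ij}=0\text{ if }u_i=0).
\end{equation}
Every class that is offered a vehicle at $i$ is quoted its price of quantile $\tilde q_{ij}$ for destination $j$. When $\eta=1$, this is a single price for each pair $(i,j)$. The move law $Q_i$ is the same for all classes: a trip to $j$ with probability $\tilde q_{ij}$, and $(i,0)$ otherwise.

\begin{lemma}\label{lem:policy}
On an $\eta$-homogeneous instance, the policy $\tilde q$ is feasible, the vector $(u_i)$ solves \eqref{eq:traffic}, and $a+\rho\le C$. From a suitable placement, its long-run revenue satisfies $\R^{\tilde q}\ge\eta z_CU$.
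\end{lemma}
\begin{proof}
Let $i\in I\cap S_{k'}$. The number $\tilde q_{ij}$ is the average of the numbers $\eta v_{ikj}/u_{ik}$ with weights $u_{ik}/u_i$. By \eqref{eq:A}, each of them is at most $\beta_{k'j}$, so the policy is feasible. By concavity and \eqref{eq:A}, an offer from $i$ to class $k'$ earns on average
\[
\sum_jr_{k'j}(\tilde q_{ij})\ge\sum_{k,j}\frac{u_{ik}}{u_i}\,r_{k'j}\Big(\eta\frac{v_{ikj}}{u_{ik}}\Big)
\ge\frac{\eta}{u_i}\sum_{k,j}u_{ik}\,r_{kj}\Big(\frac{v_{ikj}}{u_{ik}}\Big)=:w_i.
\]
The right side of \eqref{eq:traffic} equals $\eta\sum_iv_{ij}+u_j-\eta\sum_iv_{ji}=u_j$. By \eqref{eq:B},
\[
\rho=\sum_{i,k,j}\eta\, v_{ikj}\tau_{ij}\le\sum_{i,k,j}v_{ikj}\underline\tau_{kj}\le C-a.
\]
Finally, $\sum_{i\in I}w_iu_i=\eta U$, so Lemma~\ref{lem:pf}(ii) gives the revenue bound.
\end{proof}

With $m=\min\{C,M\}$, the constant of \citet{ES} is
\begin{equation}\label{eq:gamma}
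\gamma_{C,M}=\frac{\hat G_{C-1}}{\hat G_C},\qquad\text{where}\quad
\hat G_n=\sum_{l=0}^n\binom{m+l-1}{l}\frac{(C-m)^{n-l}}{(n-l)!}.
\end{equation}
The \emph{trip graph} has an arc $(i,j)$ if $i\in S_k$ and $\beta_{kj}>0$ for some $k$. Let $\Omega_{C,M}$ be the family of $1$-homogeneous instances with $C$ vehicles, $\min\{N,K\}=M$, and $\R^*>0$.

\begin{theorem}\label{thm:main}
Consider an $\eta$-homogeneous instance with arbitrary pickup sets.
\begin{enumerate}
\item[(i)] From a suitable placement, the static policy built from an optimal solution of \eqref{eq:P} earns
\[
\R^{\tilde q}\ge\eta\,\gamma_{C,M}\,\R^*.
\]
\item[(ii)] If the trip graph is strongly connected, then for every $\epsilon>0$ there is a static policy that earns at least $(1-\epsilon)\eta\,\gamma_{C,M}\R^*$ from every placement.
\item[(iii)] The guarantee is tight for $\eta=1$:
\[
\inf_{\Omega_{C,M}}\frac{\R^{\sta*}}{\R^*}=\gamma_{C,M}\ge\gamma_{C,N}\ge\frac{C}{2C-1}>\frac12.
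\]
\end{enumerate}
\end{theorem}

\paragraph{Comparison with Earlier Guarantees.}
For singleton pickup sets, Theorem~\ref{thm:main} recovers the ratio $\gamma_{C,N}$ of \citet[Theorem~1]{ES}. The estimate $\gamma_{C,M}\ge C/(C+\sqrt{CM})$ proved there shows that our guarantee for $\eta=1$ tends to one as $C$ grows, as long as either the number of locations or the number of classes stays bounded.

The state-independent assignment of customers to locations used by \citet{BFL} has no universal guarantee, even for $\eta=1$. Take $C=K=\Lambda_1=1$, $S_1=[N]$, uniform destinations, $r_{1j}(q)=q$, and zero travel times, so that $\R^*=1$. Suppose that a fraction $x_i$ of the customers is sent to $i$, and that the vehicle spends a fraction $\alpha_i$ of its time there. Trips enter $i$ at rate at most $1/N$ and leave it at rate at most $\alpha_ix_i$. The revenue is therefore at most $\sum_i\sqrt{\alpha_ix_i/N}\le1/\sqrt N$.

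\paragraph{The Role of Homogeneity.}
Round robin needs some such condition. In the example above, take instead $C=N$, $\tau_{ii}=0$, and $\tau_{ij}=N^2$ for $i\ne j$. A dynamic policy keeps one vehicle at each location and earns $1$. Round robin selects the vehicle without regard to the destination, so it starts instantaneous trips at rate at most $1/N$ and long trips at rate at most $C/N^2$. It earns at most $2/N$. We leave open whether static prices with some other dispatch rule attain $\gamma_{C,M}$ on all instances. We do not claim that the dependence on $\eta<1$ is optimal.

\subsection{Proof of Theorem~\ref{thm:main}}
It remains to bound $z_C$. For singleton pickup sets, $\Phi_l$ is a symmetric polynomial in the availabilities, and \citet{ES} find the worst case by shifting mass between its arguments. Overlapping sets destroy this structure. Instead, we give each idle vehicle an age and compare $\Phi_{l+1}$ with $\Phi_l$ by inserting one more vehicle. Informally, the new vehicle waits behind older vehicles and then waits for a customer. These two delays produce the terms $l$ and $a$ below.

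\begin{lemma}\label{lem:key}
Suppose that $u_i=\sum_ku_{ik}$, where $0\le u_{ik}\le\Lambda_k\alpha_i$ and $\sum_{i\in S_k}u_{ik}\le\Lambda_k$, and let $a=\sum_i\alpha_i$. Then
\[
(l+1)\Phi_{l+1}\le(l+a)\Phi_l\qquad\text{for all }l\ge0.
\]
\end{lemma}
\begin{proof}
For $c\in I^l$ and $t\in\mathbb R_+^l$, put $u^c=\prod_su_{c_s}$ and
\[
A_k=\max\{t_s:c_s\in S_k\},\qquad V(c,t)=\sum_k\Lambda_kA_k,
\]
with $\max\emptyset=0$. The function $V$ is the extension of \citet{Lov} of the set function $\mu$. On the region $t_1>\dots>t_l>t_{l+1}:=0$,
\[
V(c,t)=\sum_{s=1}^l\mu(c_1,\dots,c_s)(t_s-t_{s+1}).
\]
Taking the gaps $t_s-t_{s+1}$ as variables, we see that $u^ce^{-V}$ and $u^cVe^{-V}$ have integrals $\phi(c)$ and $l\phi(c)$ over this region. Both integrands are unchanged when $c$ and $t$ are permuted together. Summing over $c$ and over the $l!$ orderings of $t$ gives
\begin{equation}\label{eq:int}
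\sum_{c\in I^l}u^c\int_{\mathbb R_+^l}e^{-V}dt=l!\,\Phi_l,\qquad
\sum_{c\in I^l}u^c\int_{\mathbb R_+^l}Ve^{-V}dt=l\cdot l!\,\Phi_l.
\end{equation}

Fix $(c,t)$ and append a vehicle with location $i\in I$ and age $y$. Note that $\alpha_i>0$. The value of $V$ increases by
\[
\Delta_i(y)=\sum_{k:\,i\in S_k}\Lambda_k(y-A_k)^+
\ge\frac1{\alpha_i}\sum_ku_{ik}(y-A_k)^+
\ge\frac1{\alpha_i}\Big(u_iy-\sum_ku_{ik}A_k\Big)^+.
\]
Consequently,
\[
\sum_{i\in I}u_i\int_0^\infty e^{-\Delta_i(y)}dy
\le\sum_{i\in I}\Big(\alpha_i+\sum_ku_{ik}A_k\Big)\le a+\sum_k\Lambda_kA_k=a+V(c,t).
\]
Multiply by $u^ce^{-V(c,t)}$, integrate over $t$, and sum over $c$. By \eqref{eq:int}, the left side becomes $(l+1)!\,\Phi_{l+1}$ and the right side becomes $(a+l)\,l!\,\Phi_l$.
\end{proof}

\begin{lemma}\label{lem:rec}
Under the hypotheses of Lemma~\ref{lem:key}, for every $n\ge1$,
\begin{equation}\label{eq:rec}
\frac n{z_n}\le n-1+a+\rho(1-z_{n-1}).
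\end{equation}
\end{lemma}
\begin{proof}
Write $n=l+(n-l)$ in the sum defining $nG_n$, and apply Lemma~\ref{lem:key}:
\begin{align*}
nG_n&=\sum_{l=0}^{n-1}(l+1)\Phi_{l+1}\frac{\rho^{\,n-1-l}}{(n-1-l)!}+\rho G_{n-1}\\
&\le\sum_{l=0}^{n-1}(l+a)\Phi_l\frac{\rho^{\,n-1-l}}{(n-1-l)!}+\rho G_{n-1}
=(n-1+a)G_{n-1}-\rho G_{n-2}+\rho G_{n-1}.
\end{align*}
The last step uses $l+a=(n-1+a)-(n-1-l)$. Now divide by $G_{n-1}$.
\end{proof}

We now prove part (i), which is trivial if $\R^{\cvx}=0$. The numbers $\binom{m+l-1}{l}$ satisfy the conclusion of Lemma~\ref{lem:key} with equality for $a=m$. By the computation just made, $\hat z_n=\hat G_{n-1}/\hat G_n$ satisfies
\begin{equation}\label{eq:hat}
\frac n{\hat z_n}=n-1+m+(C-m)(1-\hat z_{n-1}),\qquad \hat z_0=0.
\end{equation}
Since $1\le m\le C$, induction gives $0\le\hat z_n\le1$. We claim that $z_n\ge\hat z_n$ for all $n$. By \eqref{eq:X} and Lemma~\ref{lem:policy}, we have $a\le m$ and $a+\rho\le C$. If $z_{n-1}\ge\hat z_{n-1}$, then \eqref{eq:rec} yields
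\[
\frac n{z_n}\le n-1+a\hat z_{n-1}+(a+\rho)(1-\hat z_{n-1})
\le n-1+m\hat z_{n-1}+C(1-\hat z_{n-1})=\frac n{\hat z_n}.
\]
Hence $z_C\ge\gamma_{C,M}$, and (i) follows from Lemmas~\ref{lem:ub} and~\ref{lem:policy}. The same induction shows that $\hat z_C$ is nonincreasing in $m$, and \eqref{eq:hat} gives $\hat z_C=C/(2C-1)$ at $m=C$. This proves the inequalities in (iii).

For (ii), take $\alpha_i=1/(2N)$, $u_{ik}=\Lambda_k/(2N)$, and a small circulation $v$ that is positive on every arc of the trip graph. This point is feasible and has $\sum_jv_{ij}<u_i$ for all $i$. Mix it, with weight $\epsilon$, into an optimal solution. By concavity, the mixture has $U\ge(1-\epsilon)\R^{\cvx}$. Its routing matrix is irreducible with a positive diagonal, so the argument for (i) applies from every placement.

Tightness is inherited from the single-pickup model. The next lemma completes the proof.

\begin{lemma}\label{lem:tight}
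For all $C$ and $M$, there are single-pickup instances with $M$ locations on which $\R^{\sta*}/\R^*$ is arbitrarily close to $\gamma_{C,M}$.
\end{lemma}

\subsection{Zero Travel Times}
When trips are instantaneous, condition \eqref{eq:B} is vacuous and the constant improves.

\begin{theorem}\label{thm:zero}
On $\eta$-homogeneous instances with zero travel times, parts (i) and (ii) of Theorem~\ref{thm:main} hold with $\gamma_{C,M}$ replaced by $C/(C+\min\{C,N,K\}-1)$. This constant is tight for $\eta=1$.
\end{theorem}

Indeed, $\rho=0$, so \eqref{eq:rec} gives $C/z_C\le C-1+m$. Tightness is shown in the appendix, together with Lemma~\ref{lem:tight}.

\section{Finite Horizons}\label{sec:finite}
An operator who repositions the fleet overnight may never see it reach steady state. In this section we return to the single-pickup model, fix a horizon $T>0$, and count revenue when a trip starts. Let $\R_T^*$ and $\R_T^{\sta*}$ be the suprema of the expected revenue during $[0,T]$, over placements and over dynamic or static policies respectively. Static prices depend on neither the state nor the time.

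\begin{theorem}\label{thm:finite}
With the infimum taken over all single-pickup instances and horizons with $\R^*_T>0$,
\[
\frac{3-\sqrt5}2\le\inf\frac{\R_T^{\sta*}}{\R_T^*}\le\frac49.
\]
\end{theorem}

We prove the lower bound here and the upper bound in the appendix. The idea is to turn the finite horizon into a stationary network in which each vehicle rests for a time $T$ after its last move and then starts again.

\begin{proof}[Proof of the lower bound]
Fix a dynamic policy and a placement. We may assume that the policy makes an offer whenever it can, since it may use the quantile $0$. Let $\alpha_i$ be the expected fraction of $[0,T]$ during which $i$ is occupied, and put $u_i=\Lambda_i\alpha_i$ and $a=\sum_i\alpha_i\le C$. Let $q_{ij}$ be the average quantile used for $(i,j)$ while $i$ is occupied, with $q_{ij}=0$ if $\alpha_i=0$. This is the construction of \citet{ES}, applied to $[0,T]$. By Jensen's inequality, the dynamic policy earns at most $T\sum_iu_iw_i$, where $w_i=\sum_jr_{ij}(q_{ij})\ge0$.

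\emph{An auxiliary network.}
Let $Q_i$ be the move law of the static policy $q$. Since travel times are independent of the past, the moves that the dynamic policy starts from $i$ have mean measure $Tu_iQ_i$. Call a move \emph{final} if it is the last one that its vehicle starts in $[0,T]$. Write the mean measure of the final moves from $i$ as $Tu_iQ_i^{\mathrm f}$, where $Q_i^{\mathrm f}\le Q_i$ has total mass $|Q_i^{\mathrm f}|$. Let $s_j$ be the expected number of vehicles whose first move starts from $j$. Then $s:=\sum_js_j=T\sum_iu_i|Q_i^{\mathrm f}|$ lies in $(0,C]$. Define
\[
Q_i'=Q_i-Q_i^{\mathrm f}+|Q_i^{\mathrm f}|\sum_j\frac{s_j}{s}\,\delta_{(j,T)}.
\]
The moves from $j$ that are not first moves correspond one-to-one to the nonfinal moves into $j$. Hence $u$ solves \eqref{eq:traffic} for $Q'$. Nonfinal moves end before $T$, so they contribute at most $C-a$ to $\rho$. The added moves of duration $T$ contribute $s$. Thus $a+\rho\le2C$.

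Let $\theta=(3-\sqrt5)/2$, so that $1/\theta=3-\theta$. We claim that $z_n\ge\theta n/C$ in the auxiliary network for $0\le n\le C$. Lemma~\ref{lem:rec} applies with $u_{ii}=u_i$. If $z_{n-1}\ge y:=\theta(n-1)/C$, then
\[
\frac n{z_n}\le n-1+ay+(a+\rho)(1-y)\le2C+(1-\theta)(n-1)\le(3-\theta)C=\frac C\theta.
\]
The claim follows by induction, and in particular $z_C\ge\theta$.

\emph{Comparison with the static policy.}
Start the auxiliary network as in Lemma~\ref{lem:pf}(i). Start the static policy $q$ from the same state, except that each moving vehicle is placed idle at its destination. We use the standard monotone coupling for Jackson-type networks \citep[see][]{BF}. Both systems see the same customer arrival times. The moves that follow the $n$th offer at $i$ are coupled so that they agree unless the auxiliary move has duration $T$. Such a move does not end before the horizon.

We show, by induction over the auxiliary offers in time order, that the static system makes its $n$th offer at $i$ no later than the auxiliary network does. Suppose that the latter makes it at time $t<T$. By then, it has had at least $n$ vehicle arrivals at $i$, counting the vehicles initially there. By the initial placement and the induction hypothesis, each of these arrivals has occurred no later in the static system. That system has also made $n-1$ offers at $i$ before $t$. So it has either made its $n$th offer already, or it has a vehicle for the customer who arrives at $t$.

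The static policy therefore makes at least $z_Cu_iT$ offers at $i$ in expectation, and it earns at least $\theta T\sum_iu_iw_i$. Some realization of the random placement earns at least as much.
\end{proof}

\appendix
\section{Omitted Proofs}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:pf}}]
We begin with two identities. For $c\in I^l$ and $i\in I$, put $\mu_s=\mu(c_1,\dots,c_s)$ and $\mu'_s=\mu(c_1,\dots,c_s,i)$. Let $c^{(s)}$ be the list obtained by inserting $i$ after position $s$. In $c^{(s)}$, the inserted vehicle receives offers at rate $\mu'_s-\mu_s$. We have
\begin{equation}\label{eq:qr}
\mu(c,i)\,\phi(c,i)=u_i\phi(c),\qquad\sum_{s=0}^l(\mu'_s-\mu_s)\,\phi(c^{(s)})=u_i\phi(c).
\end{equation}
The first identity is the definition of $\phi$. For the second, let $b_s=\prod_{p=s}^l\mu_p/\mu'_p$. The $s$th term equals $u_i\phi(c)(b_{s+1}-b_s)$, and $b_0=0$ and $b_{l+1}=1$.

(i) Suppose first that every move consists of a bounded random number of exponential stages of rate $\nu$. Regard each pair $e$ of a destination and a number of remaining stages as an infinite-server node. Let $u_e$ be its visit rate when moves start from the locations at rates $u_i$. Then $\sum_eu_e/\nu=\rho$. To a list $c$ and stage counts $(y_e)$, assign the weight
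\[
\pi(c,y)=\phi(c)\prod_e\frac{(u_e/\nu)^{y_e}}{y_e!}.
\]
The states with $n$ vehicles have total weight $G_n$.

Fix a state $x$ with $C-1$ vehicles. For each node $b$, whether a location or a stage, consider the transitions in which a vehicle leaves $b$ and the others are left in state $x$. Their total flux under $\pi$ is $u_b\pi(x)$; for a location, this is the second identity in \eqref{eq:qr}. By the traffic equations, the flux in which the moving vehicle then enters a node $b'$ is $u_{b'}\pi(x)$. By the first identity in \eqref{eq:qr}, the total flux into $(c,y)$ is therefore $\pi(c,y)(\mu(c)+\nu\sum_ey_e)$, which equals the flux out. So $\pi/G_C$ is stationary, and summing over $x$ shows that offers at $i$ occur at rate $u_iG_{C-1}/G_C$. In this stationary state, given the list, the moving vehicles have independent destinations $j$ and residual times $s$, with density proportional to
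\begin{equation}\label{eq:res}
\sum_iu_i\,Q_i(J=j,\ D>s).
\end{equation}

For general $Q_i$, draw the initial list $c\in I^l$ with probability $\phi(c)\rho^{C-l}/((C-l)!\,G_C)$, and draw the moving vehicles from \eqref{eq:res}. Approximate each $D$ by a sum $D^\nu$ of $\min\{\lceil\nu D\rceil,\nu^2\}$ stages of integer rate $\nu$, as in the method of stages \citep{Bar}. Then $\E|D^\nu-D|\to0$. The densities \eqref{eq:res} therefore converge in $L^1$, and the initial laws converge in total variation.

Drive the approximating and limiting systems with the same customers, each of whom carries an independent move for every location. Consider the arrival times in $[0,T]$, the initial residual times, and the possible end times of these customers' moves of positive duration. Almost surely, these times are finitely many and distinct. With probability tending to one, their order is the same in both systems, and then so are the offers. The number of offers is bounded by the number of customers, so the expectations converge.

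(ii) Feed all customers into an $M/G/\infty$ queue, where the service time of a customer is the longest of the moves she carries. The cycles of this queue are i.i.d., with finite mean length and finite mean number of customers. Once the initial moves are over, all vehicles are idle at the end of each cycle, and the lists at these times form a finite Markov chain. The long-run offer rates therefore exist from every placement, and the rates $z_Cu_i$ from (i) are a mixture of them. This proves the first claim.

With positive probability, a cycle contains one customer, who is offered the first vehicle of the list and sends it along any prescribed arc of the routing matrix. If that matrix is irreducible with a positive diagonal, a sequence of such cycles leads from any list to $(1,\dots,1)$. The chain then has a single recurrent class, so the rates do not depend on the placement.
\end{proof}

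\begin{proof}[\textbf{Proof of Lemma~\ref{lem:tight} and of tightness in Theorem~\ref{thm:zero}}]
For $C=1$, both constants equal one and there is nothing to prove. For $C\ge2$, the proof of Lemma~5 of \citet{ES} gives instances on a directed cycle of $M$ locations, indexed by $\epsilon\to0$, with three properties.
\begin{itemize}
\item The revenue functions are $a_0+b_\epsilon q$ on $m$ arcs, with $a_0>0$ and $b_\epsilon\ge0$, and $\epsilon q(1-q)$ on the other arcs.
\item Every static policy with all quantiles positive earns at most $1+M\epsilon/4$.
\item A dynamic policy that uses only the quantiles $\epsilon^2$ and $1$ earns $1/\gamma_{C,M}-o(1)$.
\end{itemize}
Our static policies may also close an arc and choose their placement. To cover them, replace $a_0$ by $a_0\min\{1,q/\epsilon^2\}$. This preserves concavity and the revenue of the dynamic policy, and it does not raise the revenue of any static policy. Prices are now bounded. A static policy that closes an arc serves finitely many trips, so its long-run revenue is zero. Hence $\R^{\sta*}/\R^*\le\gamma_{C,M}+o(1)$.

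For zero travel times, the proof of Theorem~2 of \citet{ES} gives instances with the same properties, with $b_\epsilon=0$, quantiles $\epsilon$ and $1$, and dynamic revenue $(C+m-1)/C-o(1)$. The same argument applies after replacing $a_0$ by $a_0\min\{1,q/\epsilon\}$.
\end{proof}

\begin{proof}[\textbf{Proof of the upper bound in Theorem~\ref{thm:finite}}]
Fix $C=N\ge2$ and $T=1$, and put
\[
f(n)=\frac{Nn}{N+n-1},\qquad b=\frac{f'(N)}2=\frac{N(N-1)}{2(2N-1)^2}.
\]
The locations form a directed cycle of instantaneous trips. Each arc has arrival rate $L^2$, and it earns revenue at rate $\min\{\lambda/L,1\}$ when its sale rate is $\lambda$. Location $1$ also has \emph{long trips} to itself, with duration $2$, arrival rate $L^2$, and revenue $b$ per sale. Below, $L\to\infty$ with $N$ fixed, and all error terms are uniform over policies and placements.

\emph{A dynamic policy.}
Start with one vehicle at each location. Until time $1-1/L$, refuse long trips, and sell at rate $L$ where there is one vehicle and at rate $L^2$ where there are more. The stationary probability of a state $x$ in this closed cycle is proportional to $L^{-\sum_i(x_i-1)^+}$. The initial state thus has stationary probability $1-o(1)$, so the system is in that state with probability $1-o(1)$ at each time. This phase earns $N-o(1)$. Afterwards, sell everything at rate $L^2$. With probability $1-o(1)$, every vehicle starts a long trip before time $1$. Hence $\R_T^*\ge N(1+b)-o(1)$.

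\emph{Static policies.}
Let $\lambda_i$ be the sale rate on the arc leaving $i$, and let $\lambda_0$ be that of long trips. Let $X_i(t)$ count the trips on arc $i$ up to time $t$, and put $\xi(t)=\E X_1(t)$. Each vehicle traverses the arcs in cyclic order, so $|X_i-X_1|\le N$. A trip on arc $i$ pays $p_i=\min\{1/L,1/\lambda_i\}$. If $\xi(1)\le\sqrt L$, the revenue is at most $bN+o(1)\le f(N)+o(1)$.

Suppose that $\xi(1)>\sqrt L>N$, which forces $\lambda_1,\dots,\lambda_N>0$. Let $n_t$ be the number of vehicles that have not started a long trip, and let $\ell(t)=N-\E n_t$. Then $\ell(t)=(\lambda_0/\lambda_1)\xi(t)$, and so $\lambda_0/\lambda_1\le N/\sqrt L$.

Let $\sigma_n$ be the stationary throughput of one arc in the closed cycle with $n$ vehicles and no long trips. We use two standard facts: $\sigma_n$ is nondecreasing in $n$, and $\sigma_n\sum_{i=1}^N1/\lambda_i\le f(n)$. The second is the balanced job bound of \citet{ZSEG}; they also follow from Lemmas~10 and~3(iii) of \citet{ES}. Since $n_t$ is nonincreasing, $\Sigma(t)=\E\int_0^t\sigma_{n_s}ds$ is concave. We claim that
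\begin{equation}\label{eq:bias}
|\xi(t)-\Sigma(t)|\le2N(N+1).
\end{equation}

To prove the claim, consider the closed cycle with $n$ vehicles, started from $x$. Set $Y_i=X_i-\sum_{j=2}^ix_j$ and $Y_0=Y_N+n$, so that location $i$ holds $Y_{i-1}-Y_i$ vehicles. A willing customer at $i$ changes $Y_i$ to $\min\{Y_i+1,Y_{i-1}\}$. For two copies driven by the same customers, $\max_i|Y_i-Y_i'|$ therefore never increases, and it starts at most $n$. Comparing with a stationary copy shows that the relative value $y(x)=\lim_{t\to\infty}(\E_xX_1(t)-\sigma_nt)$ satisfies $|y(x)|\le N$. It solves the Poisson equation $\lambda_1\mathbf 1\{x_1\ge1\}+\mathcal Gy(x)=\sigma_n$, where $\mathcal G$ is the generator of the closed cycle. Now apply Dynkin's formula to $y$ in the system with long trips. The two boundary terms together contribute at most $2N$, and each of the at most $N$ long trips changes $y$ by at most $2N$. This proves \eqref{eq:bias}.

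By \eqref{eq:bias} and concavity,
\[
\ell(t)=(\lambda_0/\lambda_1)\Sigma(t)+o(1)\ge t\,\ell(1)-o(1).
\]
The revenue from the cycle is at most
\[
\sum_ip_i\big(\Sigma(1)+O(1)\big)\le\E\int_0^1f(n_t)\,dt+o(1)
\le f(N)-f'(N)\int_0^1\ell(t)\,dt+o(1)\le f(N)-b\,\ell(1)+o(1),
\]
where the second step uses the concavity of $f$. Long trips add $b\,\ell(1)$. In both cases, then, the static revenue is at most $f(N)+o(1)$.

Letting $L\to\infty$ bounds the infimum by $f(N)/(N(1+b))$. As $N\to\infty$, this tends to $(1/2)/(9/8)=4/9$.
\end{proof}

\end{document}
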